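\documentclass[11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\PR}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\eps}{\epsilon}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\BDD}{\textsc{Bounded Degree Deletion}}
\newcommand{\EQC}{\textsc{Equitable Coloring}}
\newcommand{\MMO}{\textsc{Graph Balancing}}
\newcommand{\CDS}{\textsc{Capacitated Dominating Set}}
\newcommand{\CVC}{\textsc{Capacitated Vertex Cover}}
\newcommand{\MC}{\textsc{Max Cut}}
\newcommand{\EDS}{\textsc{Edge Dominating Set}}

\begin{document}

\title{Approximation Schemes for Graph Widths\\ from One Moment Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lampis gave approximation schemes running in time
$(\log n/\eps)^{O(w)}n^{O(1)}$ for several problems that are W-hard
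parameterized by the treewidth or clique-width $w$. They rest on a
concentration theorem for randomly rounded Addition Trees. We prove that
theorem in half a page, with a better bound, using convexity and a moment
inequality for a single rounding. The same inequality, applied from the root
down, gives a short self-contained proof of all the approximation schemes and
makes them deterministic. No decomposition has to be balanced.
\end{abstract}

\section{Introduction}

Many dynamic programs on graphs of width $w$ need time $n^{O(w)}$ only because
they store $O(w)$ large integers. Lampis \cite{Lampis} proposed rounding these
integers at random to powers of $1+\delta$, with $1/\delta$ polylogarithmic in
$n$. The difficulty is that a value may be rounded $n$ times, and most of the
technical work in \cite{Lampis} goes into showing that the errors do not
accumulate. Our goal is a simpler proof of the results of that paper. The
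following one, proved here without randomization, is typical.

\begin{theorem}[partial statement]
Given a clique-width expression with $w$ labels, \MC\ can be approximated
deterministically within a factor $1+\eps$ in time
$(\log n/\eps)^{O(w)}n^{O(1)}$.
\end{theorem}
\setcounter{theorem}{0}

\subsubsection*{Paper overview:}
The analysis in \cite{Lampis} treats the absolute logarithmic error as a random
walk. It proves that this walk corrects itself, then handles caterpillars, and
then handles all trees by induction on a notion of balanced height. We look
instead at a high power of the rounded value, and none of these steps is needed.
Rounding a number inflates its $q$-th moment only in proportion to its distance
from the grid (Lemma~\ref{lem:round}), and these distances have a small sum
whatever the depth of the tree.

In Section~\ref{sec:trees} we use this fact in two independent arguments. From
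the leaves up, it gives the concentration theorem of \cite{Lampis}. From the
root down, it gives one general algorithm for dynamic programs that add and
compare numbers. In Section~\ref{sec:algs} each approximation scheme follows by
writing down such a program, with no further probability.

The change of direction has a reason. Concentration controls one solution that
is fixed in advance, while a dynamic program chooses among exponentially many
after the coins are tossed. An example in Section~\ref{sec:trees} shows that
this affects one step of \cite{Lampis}. Our algorithm does not need that step.

\subsubsection*{Summary of results:}
We prove Theorems 1, 2 and 4 of the full version of \cite{Lampis}. The last of
these, on Addition Trees, is Theorem~\ref{thm:trees} below. The first two are as
follows, with factors polynomial in the input size suppressed. The problems are
defined in Section~\ref{sec:algs}.

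\begin{theorem}\label{thm:cw}
Let $\eps\in(0,1)$ and let an $n$-vertex graph be given with either a
clique-width expression with $w$ labels or a tree decomposition of width $w$. In
deterministic time $(\log n/\eps)^{O(w)}$ one can find:
\begin{itemize}
\item for \MC, a cut with at least $\OPT/(1+\eps)$ edges;
\item for \EDS, a solution with at most $(1+\eps)\OPT$ edges;
\item for \BDD\ to degree $\Delta$, at most $\OPT$ vertices whose removal leaves
all degrees at most $(1+\eps)\Delta$;
\item for \CDS, at most $\OPT$ vertices which, within their capacities, leave at
most $\eps n$ vertices undominated.
\end{itemize}
For \EQC\ with $k$ colors, in deterministic time $(\log n/\eps)^{O(k)}2^{kw}$
one can either correctly report that there is no solution, or find a proper
$k$-coloring whose class sizes are within a factor $1+\eps$ of each other.
\end{theorem}

\begin{theorem}\label{thm:tw}
Given a tree decomposition of width $w$, in deterministic time
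$(\log n/\eps)^{O(w)}$ one can find:
\begin{itemize}
\item for \MMO, an orientation of cost at most $(1+\eps)\OPT$;
\item for \CDS\ and \CVC, a solution of size at most $\OPT$ that exceeds
capacities only by factors less than $1+\eps$.
\end{itemize}
\end{theorem}

In \cite{Lampis} the clique-width algorithms are randomized, and the dependence
on $\eps$ in Theorem~\ref{thm:tw} is left implicit. Our bound for \EQC\ is the
one stated there, although the argument there gives only $(\log n/\eps)^{O(kw)}$
for clique-width.

\subsubsection*{Previous work:}
The rounding rule, Addition Trees, and most of the quantities counted in
Section~\ref{sec:algs} come from \cite{Lampis}. That paper also observes that
naive rounding suffices on decompositions of logarithmic depth. This settles
treewidth \cite{BH}, but the known ways of balancing a clique-width expression
increase the number of labels exponentially \cite{CK}. Dreier, Ganian and Hamm
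\cite{DGH} take the balancing route and obtain a deterministic meta-theorem.
Theirs is the closest alternative proof we know. It covers many more problems
but does not give the exponent $O(w)$ for clique-width. DeHaan and Lee \cite{DL}
approximate \MC, and Boolean 2-CSPs in general, by sampling, in time
$n^{O(r/\eps^2)}$ for rank-width $r$. Bamas, Li and Rohwedder \cite{BLR} add
polynomially many packing constraints to a dynamic program, with larger
violations, by balancing and LP rounding.

Randomly rounded counters go back to Morris \cite{Morris}. Merging them is
studied in \cite{Cohen,ST,NY}. We also borrow three standard tools: light edges
\cite{SleatorTarjan}, discretizing a control problem by random transitions to
grid points \cite{KD}, and derandomization by an exponential potential
\cite{Raghavan}.

\section{Definitions and Preliminaries}

As in \cite{Lampis}, we compute with real numbers at unit cost. We write $\log$
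for the binary and $\ln$ for the natural logarithm, and assume $n\ge2$ and
$w\ge1$. For a parameter $\delta\in(0,\frac12)$, a \emph{grid point} is an
integer power of $1+\delta$. Let $\rd(0)=0$ and, for $a>0$,
\[
\rd(a)=(1+\delta)^{\lfloor \log_{1+\delta}a+r\rfloor},
\]
where $r$ is uniform in $(0,1)$ and is drawn afresh each time.

\begin{lemma}\label{lem:round}
If $a>0$, $g$ is any grid point and $|q|\delta\le1$, then
\[
\E{(\rd(a)/a)^q}\le 1+q^2\delta\min\{1,|\ln(a/g)|\}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\ln(1+\delta)\le\delta$ and let $p$ be the fractional part of
$\log_{1+\delta}a$. The variable $X=\ln(\rd(a)/a)$ equals $\eta(1-p)$ with
probability $p$ and $-\eta p$ otherwise. So $\E{X}=0$ and
$\E{X^2}=\eta^2p(1-p)\le\delta\cdot\eta\min\{p,1-p\}$. Here $\eta\min\{p,1-p\}$
is the distance from $\ln a$ to $\eta\mathbb{Z}$, which is at most
$\min\{1,|\ln(a/g)|\}$. Now take expectations in $e^{qX}\le1+qX+q^2X^2$, which
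holds because $|qX|\le1$. \qed
\end{proof}

\subsubsection*{Graph widths}
A clique-width expression is a rooted tree that builds $G(V,E)$ from single
vertices with labels in $\{1,\dots,w\}$. Its operations are disjoint Union,
Rename (replace one label by another) and Join (add all edges between two
labels). Let $G_t$ be the graph built at node $t$. A \emph{class} at $t$ is the
set of vertices of $G_t$ with a given label, if it is non-empty. Classes at
different nodes count as different. Each class at an internal node is the
disjoint union of one or two classes at the children. We append Renames so that
$V$ is the only class at the root, and so the classes form a tree.

We may assume that each Join connects two classes and that each edge is created
only once. Indeed, if two Joins create the same edge, the later one creates all
edges of the earlier one, which can be removed.

Tree decompositions are taken to be nice, with an empty root bag and with each
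edge introduced at its own node, which has one child
\cite[Chapter 7]{Book}.

\section{Approximate Addition Trees}\label{sec:trees}

\subsubsection*{Rounding from the leaves up}

\begin{definition}[\cite{Lampis}]
An Approximate Addition Tree is a full rooted binary tree with a non-negative
integer $x_l$ at each leaf $l$. Its exact values $y$ and approximate values $z$
are given by $y_l=z_l=x_l$ at leaves, and by $y_v=y_{u_1}+y_{u_2}$ and
$z_v=\rd(z_{u_1}+z_{u_2})$ at a node $v$ with children $u_1,u_2$.
\end{definition}

Since $z_v=0$ exactly when $y_v=0$, errors are measured only where $y_v>0$. The
next theorem is proved in \cite{Lampis} with failure probability $n^{-\log n}$,
for $\delta<\eps^2/(C\log^6n)$, $\eps<\frac18$ and large $n$. The idea of our
proof is that, for the $q$-th moment, a rounding does no more harm than
multiplying the lighter operand by $1+2q\delta$.

\begin{theorem}\label{thm:trees}
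In an Approximate Addition Tree with $n\ge2$ nodes, for every $\eps\in(0,1)$,
\[
\PR{\exists v:\ \max\Big\{\frac{z_v}{y_v},\frac{y_v}{z_v}\Big\}>1+\eps}
\le 4n\exp\Big(-\frac{\eps^2}{64\,\delta\log n}\Big).
\]
This is at most $n^{-\log n}$ if $\delta\le\eps^2/(192\log^3n)$.
\end{theorem}

\begin{proof}
Let $Q=\eps/(16\delta\log n)$. The bound to prove is $4ne^{-\eps Q/4}$, so we may
assume $Q\ge1$. Fix $q\in\{Q,-Q\}$ and let
$\kappa=1+2q\delta\in[\frac78,\frac98]$.

Name the children of each node so that $u_1$ has at least as many leaves below
it as $u_2$. Put $m_v=y_v$ if the subtree of $v$ has at most two leaves, and
$m_v=m_{u_1}+\kappa m_{u_2}$ otherwise. Passing to $u_2$ at least halves the
number of leaves, so each input is multiplied by $\kappa$ at most $\log n$
times. Hence
\begin{equation}\label{eq:m}
|\ln(m_v/y_v)|\le|\ln\kappa|\log n\le4Q\delta\log n=\eps/4 .
\end{equation}

We show by induction that $\E{(z_v/m_v)^q}\le2$. With at most two leaves there
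is at most one rounding, and $(1+\delta)^Q\le2$. Otherwise $u_1$ is internal, so
$a=z_{u_1}$ is zero or a grid point. Let $b=z_{u_2}$. When
Lemma~\ref{lem:round} is applied to $a+b$, its minimum is at most
$\min\{1,b/a\}\le2b/(a+b)$. Therefore
\[
\E{z_v^q\mid a,b}\le(a+b)^q\Big(1+q\,\frac{2q\delta b}{a+b}\Big)
\le(a+b)^q\Big(1+\frac{2q\delta b}{a+b}\Big)^q=(a+\kappa b)^q ,
\]
where the second step is Bernoulli's inequality, valid as $|q|\ge1$. Now
$(a+\kappa b)/m_v$ is a convex combination of $a/m_{u_1}$ and $b/m_{u_2}$ with
fixed coefficients (omit a child of value zero). Since $x\mapsto x^q$ is convex,
the induction is complete.

If $z_v/y_v>1+\eps\ge e^{\eps/2}$, take $q=Q$. If $y_v/z_v>1+\eps$, take $q=-Q$.
In both cases \eqref{eq:m} gives $(z_v/m_v)^q>e^{\eps Q/4}$, which has
probability at most $2e^{-\eps Q/4}$ by Markov's inequality. Sum over the two
cases and the $n$ nodes. Finally, $4ne^{-3\log^2n}\le n^{-\log n}$ for $n\ge2$.
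\qed
\end{proof}

\begin{remark}
Theorem~\ref{thm:trees} implies that a fixed solution is likely to be close to
some entry of a rounded table. The analysis of \MC\ in \cite{Lampis} also uses
the converse, that every entry is close to some solution, and this can fail. Add
$n$ vertices with one label one at a time, and store the rounded sizes $(l,r)$
of the two sides. An entry has successors $(\rd(l+1),r)$ and $(l,\rd(r+1))$.
Follow the first whenever it changes $l$, and the second otherwise. Then $l$
evolves as if it received every vertex. It changes only $O(\log n/\delta)$
times, so $r$ receives almost every vertex too. For $\delta$ as in the theorem
and $1/\delta$ polylogarithmic, the table thus very likely has an entry near
$(n,n)$, although every partition has $l+r=n$.
\end{remark}

\subsubsection*{Rounding from the root down}
To avoid this, we make each decision before the corresponding coins are tossed.
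We first describe the dynamic programs to be approximated.

\begin{definition}
An \emph{Additive Program} is a rooted tree in which each node $t$ has at most
two children, a set $K_t$ of at most $d$ \emph{counters}, and a non-empty list
of \emph{rules}. A counter of $t$ either is an \emph{input} or has one or two
\emph{summands}, which are counters of children of $t$. No counter is a summand
twice. A counter that is not a summand is \emph{free}. A rule of $t$ specifies:
\begin{enumerate}
\item a \emph{state} for $t$ and one for each child of $t$;
\item a number $x_v\ge1$ for each $v\in K_t$, where inputs may also have
$x_v=0$;
\item $O(d^2)$ \emph{comparisons} $a\le b$, each side being a counter of $t$ or
a non-negative constant.
\end{enumerate}
A \emph{run} chooses one rule per node, so that each node agrees with its parent
on its state. It gives each input the value $y_v=x_v$ and each other counter the
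value $y_v=x_v\sum_uy_u$, summed over its summands. The run is
\emph{$\gamma$-feasible} if these values satisfy each comparison of its rules in
the form $a\le\gamma b$. It is \emph{feasible} if this holds with $\gamma=1$.
\end{definition}

Fix a program with $P$ rules and at most $N$ counters in total, a bound
$U\ge2$, and $\eps\in(0,1)$. Set
\[
\alpha=\frac{\ln(1+\eps)}{12},\qquad R=32NU^2,\qquad
q=2+\frac{\ln(4R)}{\alpha},\qquad \delta=\frac1{q^2}.
\]
Write $a\approx_jb$ for $e^{-j\alpha}b\le a\le e^{j\alpha}b$. Let $B$ consist of
$0$ and the grid points in $[\frac12,2U]$, so that
$|B|=(\log(NU)/\eps)^{O(1)}$.

Consider a game against chance, in which a player claims values for the counters
and must justify each claim by splitting it among the summands. A
\emph{position} consists of a node $t$, a state, and a \emph{claim} $z_v$ for
each $v\in K_t$, which is zero or a grid point. A \emph{move} consists of a rule
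of $t$ with that state and a \emph{bid} $b_u\in B$ for each counter $u$ of the
children of $t$. The summands of each counter receive \emph{shares} $\theta_u$
that add up to $1$ and are proportional to their bids (equal, if the bids are
all zero). The move leads to a random position at each child, whose state is
given by the rule and whose claims are
\[
z_u=b_u\ \text{ if $u$ is free},\qquad
z_u=\rd(\theta_uz_v/x_v)\ \text{ if $u$ is a summand of $v$}.
\]
The move is \emph{legal} if all claims at $t$ lie in $B$, each input $v\in K_t$
has $z_v\approx_2x_v$, and the claims satisfy each comparison of the rule in the
form $a\le e^{4\alpha}b$. Define the \emph{risk} of a position $\pi$ at $t$ by
\begin{equation}\label{eq:risk}
F(\pi)=\min_{\text{legal moves}}\ \max_{\text{children }t'}\
\E{F(\text{resulting position at }t')},
\end{equation}
where $\min\emptyset=1$ and $\max\emptyset=0$. These numbers form our table.

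Along a play, let $\hat z_u$ be the claim that would result without rounding.
That is, $\hat z_u=z_u$ if $u$ is free, and $\hat z_u=\theta_u\hat z_v/x_v$ if
$u$ is a summand of $v$. Note that $\hat z_u=0$ exactly when $z_u=0$. In that
case put $Y_u=0$, and otherwise put
\[
Y_u=\hat z_u^{\,2}\big((z_u/\hat z_u)^q+(\hat z_u/z_u)^q\big).
\]

\begin{lemma}\label{lem:Y}
In any play the following hold.
\begin{enumerate}
\item[(a)] If $u$ is free and $z_u\in B$, then $Y_u\le R/(4N)$.
\item[(b)] If $u$ is a summand of $v$, then $\E{Y_u}\le\theta_uY_v$, given the
play so far and the move.
\item[(c)] If $Y_u\le R$ and $\max\{z_u,\hat z_u\}\ge\frac12$, then
$z_u\approx_1\hat z_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), $Y_u=2z_u^2\le8U^2$. For (b), let $\phi=\theta_u/x_v\le\theta_u$; we
may assume $\phi z_v>0$. Lemma~\ref{lem:round} with $g=z_v$ gives
$\E{(z_u/(\phi z_v))^{\pm q}}\le1+\ln(1/\phi)\le1/\phi$. Since
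$\hat z_u=\phi\hat z_v$, we get $\E{Y_u}\le\phi^2\cdot\phi^{-1}Y_v\le\theta_uY_v$.
For (c), let $\rho=\max\{z_u/\hat z_u,\hat z_u/z_u\}$. Then
$\hat z_u\ge1/(2\rho)$, so $\rho^{q-2}\le4R$, which means $\rho\le e^\alpha$.
\qed
\end{proof}

\begin{lemma}\label{lem:complete}
If some feasible run has all values at most $U$, then some position at the root
has risk at most $\frac14$.
\end{lemma}

\begin{proof}
Use the rules of this run, with values $y$. For each counter $u$ use $y_u$,
rounded up to an element of $B$, as its bid (at the root, as its claim). Carry
out these moves whether or not they are legal. By induction on \eqref{eq:risk},
the risk of a position reached is at most the probability that some move from it
onwards is illegal.

We first check that $\hat z_u\approx_1y_u$ for all $u$. Counters of value zero
get claim zero. A summand $u$ of $v$ with $y_u>0$ has true share
$\sigma=x_vy_u/y_v$, and $\hat z_u/y_u=(\theta_u/\sigma)\,\hat z_v/y_v$. Each
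bid is between $1$ and $1+\delta$ times the value, so
$\sigma/\theta_u=\sigma+(1-\sigma)\rho$ for some $\rho$ with
$|\rho-1|\le\delta$. Hence
\[
|\ln(\theta_u/\sigma)|\le2\delta(1-\sigma)\le2\delta\ln(1/\sigma)
\le2\delta\ln(y_v/y_u).
\]
These bounds telescope along the path from a free counter down to $u$. Non-zero
values lie in $[1,U]$, so $|\ln(\hat z_u/y_u)|\le\delta(1+2\ln U)\le\alpha$.

By Lemma~\ref{lem:Y}(a,b), $\E{\sum_uY_u}\le R/4$. So with probability at least
$\frac34$ all $Y_u$ are at most $R$. Then $z_u\approx_2y_u$ for all $u$ by
Lemma~\ref{lem:Y}(c), and since $e^{2\alpha}\le2$, every move is legal. \qed
\end{proof}

\begin{theorem}\label{thm:program}
In deterministic time $P\cdot(\log(NU)/\eps)^{O(d)}$ one can either find a
$(1+\eps)$-feasible run, or correctly report that no feasible run has all values
at most $U$.
\end{theorem}

\begin{proof}
Compute $F$ from the leaves up. Positions with a claim outside $B$ have risk $1$
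and are not stored. Each rule is tried with at most $|B|^d$ vectors of claims,
$|B|^{2d}$ vectors of bids and $2^d$ rounding outcomes per child, which gives
the running time. If all positions at the root have risk above $\frac14$, report
failure. This is correct by Lemma~\ref{lem:complete}.

Otherwise start from a root position of risk at most $\frac14$ and choose one
position $\pi_t$ at every node, from the top down, maintaining
\begin{equation}\label{eq:inv}
F(\pi_t)+\frac1R\sum_{v\in K_t}Y_v\le\frac14+\frac{j_t}{4N},
\end{equation}
where $j_t\le N$ counts the free counters of $t$ and its ancestors. At the root
this holds by Lemma~\ref{lem:Y}(a). If it holds at $t$, then $F(\pi_t)<1$, so
some legal move attains the minimum in \eqref{eq:risk}. Make that move. By
\eqref{eq:risk} and Lemma~\ref{lem:Y}(a,b), inequality \eqref{eq:inv} holds in
expectation at each child. For each child, pick one of its at most $2^d$
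rounding outcomes for which it holds.

The chosen rules form a run; let $y$ be its values. All claims lie in $B$ and
\eqref{eq:inv} gives $Y_u\le R$, so $z_u\approx_1\hat z_u$ for all $u$ by
Lemma~\ref{lem:Y}(c). At inputs, legality now gives $\hat z_v\approx_3y_v$. At
all other counters $\hat z_v=x_v\sum_u\hat z_u$, because shares add up to $1$.
This is the recurrence that defines $y$, so $\hat z_v\approx_3y_v$ and
$z_v\approx_4y_v$ everywhere. The comparisons hold for $z$ with factor
$e^{4\alpha}$, and hence for $y$ with factor $e^{12\alpha}=1+\eps$. \qed
\end{proof}

\section{Approximation Schemes}\label{sec:algs}

We now prove Theorems~\ref{thm:cw} and~\ref{thm:tw} from
Theorem~\ref{thm:program}. An error of $O(\eps)$ suffices, since $\eps$ can be
rescaled. Unless we say otherwise, $x_v=1$ for counters that are not inputs,
$d=O(w)$, $N$ and $U$ are polynomial, and $P$ is $2^{O(w)}$ times a polynomial.

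Rules may carry polynomially bounded integer costs or profits. We handle these
exactly, by recording the total of each subtree in its state and trying every
total at the root. This multiplies $P$ by a polynomial. The result is a
$(1+\eps)$-feasible run that is at least as good as every feasible run with
values at most $U$.

\emph{For clique-width} the program lives on the expression. To \emph{count} a
quantity is to keep one counter for it per class, summed along the tree of
classes. A Join can also place \emph{tokens} on its two classes: we attach to it
an extra leaf whose rule chooses their numbers and supplies them as inputs. The
token count of a class includes the tokens on all classes below it.

\begin{lemma}\label{lem:tokens}
Let vertices have non-negative integer capacities, and let $\mu$ tokens be
placed so that the token count of each class is at most $1+\eps$ times its total
capacity. Then in polynomial time all but at most $\eps\mu$ tokens can be
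assigned to vertices of their classes without exceeding any capacity.
\end{lemma}

\begin{proof}
Let $X$ be a set of tokens and $c(X)$ the total capacity of the vertices
available to them. The topmost classes carrying tokens of $X$ are disjoint, so
$|X|\le(1+\eps)c(X)$. By the deficiency form of Hall's theorem, a maximum
assignment misses $\max_X(|X|-c(X))\le\eps\mu$ tokens. \qed
\end{proof}

\emph{For treewidth} the program lives on the decomposition. If a set
$S\subseteq V$ is sought, the state records its intersection with the bag, and a
vertex of $S$ costs $1$ when it is forgotten. Each bag vertex has a counter, its
\emph{load}, which sums the contributions of the edges introduced so far. An
edge supplies its contributions through an extra leaf. Comparisons on a load are
made at the topmost bag containing the vertex.

\subsection{Max Cut}

We seek a set $S$ that maximizes the number of edges between $S$ and
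$V\setminus S$.

\subsubsection*{Dynamic Program}
Each leaf decides whether its vertex is in $S$. For each class $C$ we count
$|C\cap S|$ and $|C\setminus S|$. A Join of classes $A,A'$ chooses
$a,b,a',b'\in\{0,\dots,n\}$, earns $ab'+a'b$, and requires
\[
a\le|A\cap S|,\qquad b\le|A\setminus S|,\qquad
a'\le|A'\cap S|,\qquad b'\le|A'\setminus S|.
\]

\subsubsection*{Analysis}
An optimal cut gives a feasible run earning $\OPT$. In a $(1+\eps)$-feasible
run, a Join earns at most $(1+\eps)^2$ times the number of its edges that are
cut. So the cut we find has at least $\OPT/(1+\eps)^2$ edges. For treewidth, the
usual program over subsets of the bag is exact and takes time $2^{O(w)}$.

\subsection{Edge Dominating Set}

We seek a smallest set of edges whose endpoints form a vertex cover. Some
optimal solution is a matching \cite{YG}.

Each leaf decides whether its vertex is in a set $S$. A Join of $A,A'$ chooses
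$m\in\{0,\dots,n\}$, pays $m$, and places $m$ pairs of tokens, one token of each
pair on $A$ and the other on $A'$. It also chooses one of the comparisons
$|A\setminus S|\le0$ and $|A'\setminus S|\le0$. We count $|C\cap S|$,
$|C\setminus S|$ and the tokens $\tau(C)$. We require $\tau(C)\le|C\cap S|$ for
every class, and $|S|\le\tau(V)$. An optimal matching, with $S$ its set of
endpoints, gives a feasible run of cost $\OPT$.

The run we find has cost $\mu\le\OPT$. Its set $S$ is a vertex cover, since
comparisons with zero remain exact, and $|S|\le2(1+\eps)\mu$.
Lemma~\ref{lem:tokens} assigns at least $2(1-\eps)\mu$ tokens to distinct
vertices of $S$. Assign the other tokens to arbitrary vertices of their classes.
Each pair now gives an edge, and these edges miss at most $4\eps\mu$ vertices of
$S$. Adding one edge at each missed non-isolated vertex gives a solution of size
at most $(1+4\eps)\OPT$.

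For treewidth there is an exact $2^{O(w)}$ program. It records whether each bag
vertex is outside $S$, already matched, or still to be matched.

\subsection{Equitable Coloring}

As in \cite{Lampis}, we seek a proper $k$-coloring in which each color is used
$n/k$ times. Node $t$ has only $d=k$ counters, which count the vertices of each
color in $G_t$. The root requires each of them to be at least and at most $n/k$.

A state lists the \emph{permitted} colors for each label. A leaf gives its
vertex a permitted color. A Union passes its state to both children. A Rename of
$l_1$ to $l_2$ passes its state down with the list of $l_1$ replaced by that of
$l_2$. A Join passes its state down after choosing, for each color, one of its
two labels for which to forbid it. By induction, the runs below $t$ with a given
state produce exactly the proper colorings of $G_t$ that use only permitted
colors.

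There are at most $2^{kw}2^k$ rules per node, so the time is
$(\log n/\eps)^{O(k)}2^{kw}$. In a $(1+\eps)$-feasible run, any two color
classes are within a factor $(1+\eps)^2$ in size. For treewidth we use the same
counters, with the proper colorings of the bag as states, and count a vertex
when it is forgotten. This needs at most $k^{w+1}\le k2^{kw}$ rules per node.

\subsection{Capacitated Dominating Set and Vertex Cover}

Each vertex $v$ has an integer capacity $c(v)$, which we may take to be at most
$n$. In \CDS\ we seek a smallest $S$ such that the vertices outside $S$ can be
assigned to neighbors in $S$ within these capacities. In \CVC\ the edges must be
assigned to endpoints in $S$.

Consider \CDS\ for clique-width. Each leaf decides whether its vertex is in $S$,
paying $1$ if so. A Join chooses, for each of its two directions, up to $n$
pairs consisting of a \emph{supply} token on one class and a \emph{demand} token
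on the other. We count the supply tokens $\sigma(C)$, the demand tokens
$\tau(C)$, the capacity $c(C\cap S)$ and $|C\setminus S|$. We require
\[
\sigma(C)\le c(C\cap S)\ \text{ and }\ \tau(C)\le|C\setminus S|
\ \text{ for all }C,\qquad |V\setminus S|\le\tau(V).
\]
An optimal solution gives a feasible run, so the run we find has $|S|\le\OPT$.
It has $\mu\ge|V\setminus S|/(1+\eps)$ pairs. Apply Lemma~\ref{lem:tokens} to
each kind of token. At least $(1-2\eps)\mu$ pairs have both tokens assigned, and
these dominate distinct vertices of $V\setminus S$ within the capacities. At
most $3\eps n$ vertices remain undominated.

For treewidth, an edge between $S$ and $V\setminus S$ may be \emph{used}, which
adds $1$ to the loads of both endpoints. We require load at most $c(v)$ for
$v\in S$ and at least $1$ for $v\notin S$. In a $(1+\eps)$-feasible run each
vertex outside $S$ still has a used edge, and we assign it along one such edge.
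Capacities are then exceeded by a factor of at most $1+\eps$, which gives
Theorem~\ref{thm:tw}. Cancelling the excess assignments leaves at most $\eps n$
vertices undominated, which gives Theorem~\ref{thm:cw}.

For \CVC, each edge adds $1$ to the load of an endpoint of its choice. We
require load at most $c(v)$ for $v\in S$ and at most $0$ for $v\notin S$.

\subsection{Bounded Degree Deletion}

We seek a smallest $S$ such that $G-S$ has maximum degree at most $\Delta$. For
treewidth, each edge of $G-S$ adds $1$ to the loads of both endpoints, and we
require every load to be at most $\Delta$.

For clique-width we replace the maximum by a sum of exponentials. Let
$\beta=n^{2/(\eps(\Delta+1))}$. Each leaf decides whether its vertex is in $S$,
paying $1$ if so. A Join of $A,A'$ chooses $a,a'\in\{0,\dots,n\}$ and requires
$|A\setminus S|\le a$ and $|A'\setminus S|\le a'$. It \emph{charges} $a'$ to
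each vertex of $A$ and $a$ to each vertex of $A'$. Besides $|C\setminus S|$ we
count
\[
h(C)=\sum_{v\in C\setminus S}\beta^{\,\text{charge of $v$ so far}},
\]
by giving the counters $h(A)$ and $h(A')$ of the Join the factors $x=\beta^{a'}$
and $x=\beta^{a}$ respectively. The root requires $h(V)\le n\beta^\Delta$.

An optimal solution, with $a,a'$ chosen exactly, gives a feasible run with
values at most $U=n\beta^\Delta$. Since $\log U=O(\log n/\eps)$, the running
time is as claimed. In the run we find, the total charge $g$ of a vertex outside
$S$ satisfies
$\beta^g\le(1+\eps)n\beta^\Delta<n^2\beta^\Delta=\beta^{\Delta+\eps(\Delta+1)}$.
As $g$ is an integer, $g\le(1+2\eps)\Delta$, also when $\Delta=0$. The degree of
this vertex in $G-S$ is at most $(1+\eps)g$.

\subsection{Graph Balancing}

We orient the edges of a weighted graph so as to minimize the largest weighted
out-degree. The largest weight $W$ is at most $\OPT$. Round all weights up to
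multiples of $\eps W/n$ and take this as the unit. Out-degrees grow by at most
$\eps\,\OPT$ and become integers of size $O(n^2/\eps)$. Each edge adds its
weight to the load of an endpoint of its choice, and we require all loads to be
at most $D$. The least integer $D$ for which Theorem~\ref{thm:program} returns a
run is at most the rounded optimum. That run is an orientation of cost at most
$(1+\eps)^2\OPT$.

This completes the proofs of Theorems~\ref{thm:cw} and~\ref{thm:tw}.

\section{Conclusions}

One inequality about a single rounding yields both the concentration theorem and
the approximation schemes of \cite{Lampis}, the latter in deterministic form. We
have not optimized the constant in the exponent. Our grid has
$O(\log^3(NU)/\eps^2)$ points, and it would be interesting to know how much
coarser it can be. Like \cite{Lampis}, we do not handle programs that subtract.

\end{document}
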